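\documentclass[aps,superscriptaddress]{revtex4}
\usepackage{bm,amsmath,amssymb}
\begin{document}
\title{Exact leading corrections to Boltzmann diffusion in 3D speckle potentials from the Bethe-Salpeter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive all corrections to the Boltzmann diffusion constant, up to second order in the disorder amplitude, for matter waves in an isotropic, correlated and non-Gaussian 3D potential. No cutoff is introduced. In a laser speckle the largest correction is linear in the amplitude, and we obtain it in closed form. It has opposite signs for blue and red detuning, and it vanishes when the atomic wave number $k$ exceeds the optical one. For slow atoms the next correction is $(17-18K)/(2\pi k\ell)$, where $K$ is Catalan's constant and $\ell$ is the transport mean free path. Both terms dominate the usual weak localization correction at weak disorder. We also prove that the self-consistent Born approximation with a ladder vertex has no mobility edge inside its band, at any disorder strength.
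\end{abstract}
\maketitle

\section{Introduction}

A quantum particle in a weak random potential diffuses, to a first approximation, according to the Boltzmann equation. Interference between scattering paths modifies this motion and can stop it altogether \cite{And}. In three dimensions (3D), the corrections to the Boltzmann diffusion constant $D_B$ are therefore the first step from classical transport toward localization.

Cold atoms in laser speckle give direct access to this physics. Localization has been observed in 1D \cite{Billy} and in 3D \cite{Exp3D}, and transport across the 3D transition can now be measured at a selected energy \cite{Yu}. The current analysis of these measurements treats $D_B$ and an ultraviolet cutoff as adjustable quantities \cite{Banon}.

The theory of diffusion in a 3D speckle was developed in Refs.~\cite{Kuhn,Piraud}. It gives a relative correction of order $(k\ell)^{-2}$, where $k$ is the wave number and $\ell$ the transport mean free path, with a prefactor set by a cutoff. Yedjour and van Tiggelen \cite{YvT} avoided the cutoff by combining the self-consistent Born approximation (SCBA) with a diffusion-pole form of the crossed diagrams. Yedjour and Boudjemaa \cite{YB} solved the Bethe-Salpeter equation numerically, with the SCBA self-energy and with the power spectrum as vertex. They reported a reduced diffusion constant and a mobility edge inside the band. All these theories use only the two-point correlation, so they cannot distinguish blue from red detuning. The sign of the detuning is nevertheless known to affect the mobility edge \cite{DO}, the 1D localization length \cite{Lugan}, and the scattering time and classical diffusion in 2D \cite{Sig,Pezze}.

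Systematic expansions beyond the Boltzmann equation go back to Kohn and Luttinger \cite{KL}. For uncorrelated point scatterers in 3D, the leading quantum correction is $-2\pi/(3k\ell)$, and it is followed by a term of order $(k\ell)^{-2}\ln k\ell$ \cite{KD,WPBK}. Related expansions of the mean free paths are given in Ref.~\cite{EBW}. These results do not cover the isotropic speckle, even for slow atoms. It is not Gaussian, and its power spectrum diverges at small momentum, so it has no white-noise limit.

In this paper we obtain the complete expansion of $D/D_B$ to second order in the disorder amplitude for a general isotropic potential, Eqs.~(\ref{main}) and (\ref{wx}). For the speckle we evaluate the first order in closed form, Eq.~(\ref{f}), and the exact coefficient of $1/k\ell$ for slow atoms, Eq.~(\ref{slow}). To our knowledge both are new. The scheme of Ref.~\cite{YB} misses the first term and overestimates the second by a factor of about $16$. We also show that its diffusion constant is a sum of squares that cannot vanish inside the band. This last statement is nonperturbative. The others are results of diagrammatic perturbation theory with the standard power counting \cite{KD,WPBK}: the coefficients are exact, but we do not claim rigorous bounds on the remainders.

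Section \ref{CT} solves the Bethe-Salpeter equation, first in the ladder approximation and then with the full vertex. Section \ref{AR} tests the general formula and applies it to the speckle. Section \ref{Conc} concludes, and the integrals are worked out in the Appendix.

\section{Coherent transport in a correlated medium}\label{CT}

We take noninteracting atoms with $H=p^2+V({\bf r})$, in units $\hbar=2m=1$, and write $\sum_{\bf p}=\int d{\bf p}/(2\pi)^3$. The potential is statistically homogeneous and isotropic, has zero mean, and is proportional to an amplitude $\eta$. Its power spectrum is $R(q)\propto\eta^2$.

For the speckle, lengths are in units of the correlation length $\sigma$ and energies in units of $\varepsilon_\sigma=\hbar^2/(2m\sigma^2)$. Then $V=\eta(|E|^2-1)$, where $\eta=V_R/\varepsilon_\sigma$ is positive for blue and negative for red detuning. The field $E$ is a circular complex Gaussian field with covariance $C(r)=\sin r/r$. In Fourier space,
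\begin{equation}\label{R}
\tilde C({\bf p})=2\pi^2\delta(p-1),\qquad R(q)=\frac{g}{q}\,\Theta(2-q),\qquad g=\pi^2\eta^2 .
\end{equation}

The average Green function at energy $\varepsilon$ is $G=-1/(\xi-i\Gamma)$, where $\xi=p^2+{\rm Re}\,\Sigma-\varepsilon$ and $\Gamma=-{\rm Im}\,\Sigma$. The density of states is $\rho=-\sum_{\bf p}{\rm Im}\,G/\pi$. In terms of the irreducible vertex $U_{\bf p,p'}$, the Bethe-Salpeter equation for the current, the Ward identity and the Kubo-Greenwood formula read \cite{VW,YvT,YB}
\begin{align}
{\bf J}({\bf p})&={\bf p}+\sum_{\bf p'}U_{\bf p,p'}|G(p')|^2\,{\bf J}({\bf p}'),\label{BS}\\
\Gamma(p)&=\sum_{\bf p'}U_{\bf p,p'}|G(p')|^2\,\Gamma(p'),\label{Ward}\\
\rho D&=\frac{2}{3\pi}\sum_{\bf p}{\bf p}\cdot{\bm\gamma},\qquad
{\bm\gamma}=|G|^2{\bf J}-\tfrac12\nabla_{\bf p}{\rm Re}\,G .\label{Kubo}
\end{align}
Here ${\bm\gamma}$ is the dipolar contribution, and isotropy gives ${\bf J}=J(p)\hat{\bf p}$. With the full $\Sigma$ and $U$ these equations are exact.

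\subsection{Solution of the Bethe-Salpeter equation in the ladder approximation}\label{LA}

Let $T$ denote convolution with the spectrum (\ref{R}). The scheme of Ref.~\cite{YB} is $\Sigma=TG$ and $U_{\bf p,p'}=R(|{\bf p}-{\bf p}'|)$. Consider any isotropic solution inside the band, meaning that $G$ and $\Sigma$ are bounded and continuous, $\Gamma\ge0$ and $\rho>0$. By Eq.~(\ref{Ward}), if $\Gamma$ is positive at one point, it is positive within a distance $2$ of that point. Hence $\Gamma>0$ everywhere, and we may write
\begin{equation}
G=-|G|e^{i\vartheta}\quad(0<\vartheta<\pi),\qquad
{\bf X}=-\tfrac12\nabla\ln|G|,\qquad {\bf Y}=-\tfrac12\nabla\vartheta .
\end{equation}
The gradients exist because $\nabla R$ is a finite measure.

We introduce the symmetric operator $F=|G|\,T\,|G|$, a device borrowed from random matrix theory \cite{AEK}. It is compact, since $R$ and $G$ are square integrable and $G$ is bounded. It is nonnegative, since $T$ is multiplication by $\eta^2C(r)^2$ in real space. Its kernel is nonnegative and irreducible, and Eq.~(\ref{Ward}) states that $F\sin\vartheta=\sin\vartheta>0$. By the Perron-Frobenius theorem, $1$ is the largest eigenvalue and is simple. Its eigenfunction is even. On odd functions, the operator $M=(1+F)(1-F)^{-1}$ is therefore bounded and satisfies $M\ge1$.

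The gradient of the Dyson equation $-1/G=p^2-\varepsilon+TG$ gives
$e^{-i\vartheta}({\bf X}+i{\bf Y})=|G|{\bf p}+F[e^{i\vartheta}({\bf X}+i{\bf Y})]$. The real and imaginary parts are
\begin{align}
|G|{\bf p}&=(1-F)({\bf X}\cos\vartheta)+(1+F)({\bf Y}\sin\vartheta),\label{re}\\
{\bf X}\sin\vartheta&=M^{-1}({\bf Y}\cos\vartheta).\label{im}
\end{align}
Equation (\ref{BS}) reads $(1-F)(|G|{\bf J})=|G|{\bf p}$. By Eq.~(\ref{re}), its solution is
\begin{equation}\label{sol}
|G|{\bf J}={\bf X}\cos\vartheta+M({\bf Y}\sin\vartheta),\qquad
{\bm\gamma}=2|G|\,(1-F)^{-1}({\bf Y}\sin\vartheta),
\end{equation}
where we used $\frac12\nabla{\rm Re}\,G=|G|({\bf X}\cos\vartheta-{\bf Y}\sin\vartheta)$.

Because $R$ has compact support and $|G|\sim p^{-2}$, iteration shows that $\Gamma$, ${\bf Y}$ and ${\bm\gamma}$ decay faster than any power of $p$. The scalar products $({\bf a},{\bf b})=\sum_{\bf p}{\bf a}\cdot{\bf b}$ below thus converge absolutely. Equations (\ref{re}) and (\ref{sol}) give
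$$\sum_{\bf p}{\bf p}\cdot{\bm\gamma}=2({\bf Y}\cos\vartheta,{\bf X}\sin\vartheta)+2\big({\bf Y}\sin\vartheta,M({\bf Y}\sin\vartheta)\big).$$
Inserting Eq.~(\ref{im}), we arrive at
\begin{equation}\label{sos}
\rho D=\frac{1}{3\pi}\Big[(\nabla\cos\vartheta,M\nabla\cos\vartheta)+(\nabla\sin\vartheta,M^{-1}\nabla\sin\vartheta)\Big]
\ \ge\ \frac1{3\pi}\sum_{\bf p}|\nabla\cos\vartheta|^2>0 .
\end{equation}
The last inequality is strict because $\cos\vartheta<1$ at finite $p$, while $\cos\vartheta\to1$ at infinity.

It is commonly expected that ladder diagrams cannot localize. Equation (\ref{sos}) proves this for every $\eta$. In particular, the mobility edge reported in Ref.~\cite{YB} at $\varepsilon=-0.04\,\varepsilon_\sigma$ cannot be a zero of the diffusion constant of this scheme.

\subsection{Diffusion constant with all corrections up to second order}\label{DC}

We now restore the full vertex and assume that the cumulants of $V$ are smooth and rapidly decaying in Fourier space. Let $k$ be the root of $\xi(k)=0$, and put $G_0(p)=(k^2-p^2+i0)^{-1}$ and $\rho_0=k/4\pi^2$. Up to order $\eta^4$,
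\begin{equation}\label{U}
U_{\bf p,p'}=R(|{\bf p}-{\bf p}'|)+U^{(3)}+U^{(4)}+U^{\times},\qquad
U^{(m)}=\frac1{\rm Vol}\sum_{a=1}^{m-1}\langle v_a v_{m-a}^*\rangle_c .
\end{equation}
Here $v_a$ is the matrix element of $V(G_0V)^{a-1}$ between the plane waves ${\bf p}$ and ${\bf p}'$, and $\langle\cdots\rangle_c$ is the joint cumulant of all $m$ factors $V$. The three diagrams with two crossing correlation lines give
\begin{equation}\label{Ux}
U^\times=2R(|{\bf p}-{\bf p}'|)\,{\rm Re}\sum_{\bf q}R(q)G_0({\bf p}+{\bf q})G_0({\bf p}'+{\bf q})
+\sum_{\bf q}R(q)R(|{\bf p}'-{\bf p}-{\bf q}|)G_0({\bf p}+{\bf q})G_0^*({\bf p}'-{\bf q}).
\end{equation}

Every other irreducible diagram contains at least five factors $V$. It is enhanced only where a retarded and an advanced pole coincide, which requires some momentum $Q$ to be small \cite{KD,WPBK}. For example, the maximally crossed diagram with $n$ lines is of order $R\,(Q\ell)^{1-n}$ for $Q=|{\bf p}+{\bf p}'|>1/\ell$, and it enters with the weight $Q\,dQ/k^2$. The term $n=2$ is included in Eq.~(\ref{Ux}) and is of relative order $1/k\ell\propto\eta^2$. The terms $n\ge3$ contribute at relative order $\eta^4\ln|\eta|$ at most.

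To solve Eqs.~(\ref{BS}) and (\ref{Ward}) we use $|G|^2=2({\rm Im}\,G)^2+{\rm Re}\,G^2$. As a function of $\xi$, the first term is a narrow peak of weight $\pi/\Gamma$. The second has a finite limit as a distribution. For a smooth radial function $h$, therefore,
\begin{equation}\label{qp}
\sum_{\bf p}|G|^2h=\frac{\pi\nu}{\Gamma(k)}\,h(k)+{\cal P}[h]+O(\eta^2h),\qquad
{\cal P}[h]={\rm Re}\sum_{\bf p}G_0^2\,h,\qquad \nu=\sum_{\bf p}\delta(\xi).
\end{equation}
Note that ${\cal P}[1]=0$.

Let $\theta$ be the angle between ${\bf p}$ and ${\bf p}'$, with $p'=k$. For $l=0,1$, let $r_l(p)$ be the angular average of $R(|{\bf p}-{\bf p}'|)\cos^l\theta$. Let $U_l$ be the same average of $U_{\bf p,p'}$ at $p=k$, and put $\Phi=\pi\nu J(k)/\Gamma(k)$. To leading order, Eqs.~(\ref{BS}) and (\ref{Ward}) give $J(p)=p+r_1(p)\Phi$ and $\Gamma(p)=\pi\nu\,r_0(p)$ for all $p$. This accuracy is sufficient inside ${\cal P}$. With relative errors $O(\eta^3)$, Eqs.~(\ref{BS})--(\ref{Kubo}) become
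\begin{align}
J(k)&=k+{\cal P}[pr_1]+\big(U_1+{\cal P}[r_1^2]\big)\Phi,\qquad
\Gamma(k)=\pi\nu\big(U_0+{\cal P}[r_0^2]\big),\nonumber\\
\rho D&=\frac2{3\pi}\big(k\Phi+{\cal P}[p(J-p)]\big)=\frac{2}{3\pi}\big(k+{\cal P}[pr_1]\big)\Phi .
\end{align}
Since $J(k)=\Phi\,\Gamma(k)/\pi\nu$, the factor $\nu$ drops out and we find
\begin{equation}\label{rhoD}
\rho D=\frac{2}{3\pi}\,\frac{\big(k+{\cal P}[pr_1]\big)^2}{U_0-U_1+{\cal P}[r_0^2-r_1^2]}\,\big[1+O(\eta^3)\big].
\end{equation}

It remains to find $\rho$. To second order, $\varepsilon=k^2+S$, where
\begin{equation}\label{S}
S={\rm Re}\,\Sigma(k)=-\frac1{8\pi^2k}\int_0^\infty dq\,qR(q)\ln\left|\frac{q+2k}{q-2k}\right| .
\end{equation}
The disorder changes the number of states below $\varepsilon$, per unit volume, by $(2\pi)^{-1}{\rm Im}\sum_{\bf p,p'}R\,G_0(p)G_0(p')=-\rho_0S$. This number is thus $k^3/6\pi^2$, so $k$ is the Fermi wave number of a gas filled up to $\varepsilon$. It follows that $\rho=\rho_0(1-S')$, with $S'=dS/d(k^2)$.

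We write $U_0-U_1=w+w_3+w_4+w_\times$ for the on-shell averages of the four terms of Eq.~(\ref{U}), weighted by $1-\cos\theta$. The Boltzmann values are $\ell=4\pi/w$ and $D_B=2k\ell/3$, both taken at the wave number $k$. Expanding Eq.~(\ref{rhoD}) gives our general result,
\begin{equation}\label{main}
\frac{D}{D_B}=1-\frac{w_3}{w}+\left[A+S'-\frac{w_\times}{w}+\frac{w_3^2}{w^2}-\frac{w_4}{w}\right]+O(\eta^3),
\qquad A={\cal P}\left[\frac{2pr_1}{k}-\frac{r_0^2-r_1^2}{w}\right].
\end{equation}
The term $w_3/w$ is of order $\eta$ and the bracket is of order $\eta^2$. The ladder approximation keeps only $A+S'$. In the Appendix we reduce the three crossed diagrams to
\begin{align}
w_\times&=\frac1{k^2}{\rm Re}\sum_{\bf p}G_0\,r_0^2+\frac1{16\pi^2k^4}\int_0^\infty dq\,R(q)B(q),\label{wx}\\
B(q)&={\rm PV}\int_I\!\int_I dx\,dy\left[\frac{W(x+y)}{xy-c}+\frac{W(x-y)}{xy+c}\right].\label{B}
\end{align}
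Here $W(x)=x^2R(|x|)$, $c=k^2-q^2/4$, the interval is $I=(|k-q/2|,\,k+q/2)$, and PV denotes the principal value. For a Gaussian potential $w_3=w_4=0$, and the full quantum correction of order $1/k\ell$ follows from $R(q)$ by quadrature.

\section{Analytical results}\label{AR}

\subsection{Tests of the general formula}

For white noise, $R=u$, we have $w=u$ and $A=S'=0$. On shell, the first term of Eq.~(\ref{Ux}) vanishes and the second equals $u^2/(8|{\bf p}+{\bf p}'|)$. Hence $w_\times=u^2/6k$ and $D/D_B=1-2\pi/(3k\ell)$, in agreement with Refs.~\cite{KD,WPBK}.

A second test involves the terms that vanish for white noise. Add to it a weak Gaussian component $V_s({\bf r})$, with variance $s^2$ and wave number $q$, where $1/\ell\ll q\ll k$. Besides its Born scattering rate, this component changes $\rho D$ at fixed $\varepsilon$ in four ways. In units of $s^2/k^4$, the relative changes are $1/2$ from $A$, $1/4$ from the shift of $k^2$, $1/2$ from the first term of Eq.~(\ref{wx}), and $-3/4-\pi^2/16$ from the second. Their sum is $1/2-\pi^2/16$.

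The same number can be found without diagrams, because $V_s$ acts classically. The kinetic operator per unit path length is ${\cal L}=\hat{\bf p}\cdot\nabla+{\bf b}\cdot\partial_{\hat{\bf p}}+(1-\Pi)/\ell$. Here $\Pi$ is the angular average, and ${\bf b}$ is the part of $\frac12\nabla\ln(\varepsilon-V_s)$ normal to $\hat{\bf p}$. The product $\rho D$ is proportional to $\langle(\varepsilon-V_s)\,\hat{\bf p}\cdot{\cal L}^{-1}\hat{\bf p}\rangle$. Since ${\cal L}\hat{\bf p}=\hat{\bf p}/\ell+{\bf b}$, its relative change to order $s^2$ is
\begin{equation}\label{cl}
-\ell\,\langle{\bf b}\cdot{\cal L}^{-1}{\bf b}\rangle=-\frac{s^2q^2\ell}{4k^4}\left(m_1+\frac{m_1^2}{\ell-m_0}\right),\qquad
m_j=\frac12\int_{-1}^1\frac{(1-z^2)^j\,dz}{iqz+1/\ell}.
\end{equation}
For $q\ell\gg1$ this equals $(s^2/k^4)(-\pi q\ell/8+1/2-\pi^2/16)$. The first term is the Born rate, and the rest is the sum found above.

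\subsection{First-order correction in a speckle}

A speckle whose optical shell has a small width $\mu$ has smooth cumulants, so Eq.~(\ref{main}) applies to it. We obtain the ideal speckle (\ref{R}) by letting $\mu\to0$ in each coefficient. Equation (\ref{cl}) indicates that this order of limits is harmless: modes with $q\lesssim1/\ell$ have a variance $s^2\sim\eta^2/\ell^2$, so their effect is far below $\eta^2$.

The Boltzmann values are $w=2g/3k$ for $k<1$ and $w=2g/3k^4$ for $k>1$ \cite{Kuhn}. In particular,
\begin{equation}\label{kl}
D_B=\frac{4k^2}{\pi\eta^2},\qquad \frac1{k\ell}=\frac{\pi\eta^2}{6k^2}\qquad(k<1).
\end{equation}
By Wick's theorem for $E$, the $m$th cumulant of $V$ is $\eta^m$ times a sum of $(m-1)!$ closed rings of covariances $C$. The third cumulant is $2\eta^3C(r_{12})C(r_{23})C(r_{31})$, which gives
\begin{equation}\label{U3}
U^{(3)}=4\eta^3\sum_{\bf n}\tilde C({\bf p}-{\bf n})\,\tilde C({\bf p}'-{\bf n})\,{\cal G}(n),\qquad
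{\cal G}(n)={\rm Re}\sum_{\bf p''}\tilde C({\bf p}''-{\bf n})G_0(p'')=\frac1{4n}\ln\left|\frac{1-x}{1+x}\right|,
\end{equation}
with $x=(n^2+1-k^2)/2n$.

For $|1-k|<n<1+k$, the factor $\tilde C({\bf p}-{\bf n})$ confines an on-shell momentum to a circle of radius $\sqrt{1-x^2}$, and its angular average is $\pi^2/kn$. It vanishes for other $n$. For two independent points on the circle, the mean of $1-\cos\theta$ is $(1-x^2)/k^2$. Therefore
\begin{equation}\label{w3}
w_3=-\frac{\pi^2\eta^3}{2k^4}\,{\cal I},\qquad
{\cal I}=\int_{|1-k|}^{1+k}\frac{dn}{n}\,(1-x^2)\ln\frac{1+x}{1-x}.
\end{equation}
For $k>1$, the map $n\to(k^2-1)/n$ preserves the interval and the measure and reverses the sign of $x$. Hence ${\cal I}=0$. For $k<1$ we have $x>0$, so ${\cal I}>0$, and the integral is evaluated in the Appendix. The result is $D/D_B=1+\eta f(k)$ to first order, with
\begin{equation}\label{f}
f(k)=\begin{cases}
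\displaystyle\frac{3}{2k^3}\left[(1+k^2)\int_0^k\frac{\ln(1/t)}{1-t^2}\,dt-k\Big(1+\ln\frac1k\Big)\right], & k<1,\\[10pt]
0,& k>1 .
\end{cases}
\end{equation}
The remaining integral equals ${\rm artanh}(k)\ln(1/k)+\frac12[{\rm Li}_2(k)-{\rm Li}_2(-k)]$.

Atoms with $k\sigma<1$ thus diffuse faster in a weak blue-detuned speckle than in a red-detuned one. At small $k$, $f\simeq2\ln(1/k)+5/3$. At $k=1$, where the atomic and optical shells coincide, $f$ drops from $3\pi^2/8-3/2\simeq2.20$ to zero. A finite $\mu$ rounds this step, and our expansion is not uniform in its vicinity.

The effect is large. For $k\sigma=1/2$ one has $f\simeq3.28$, so an amplitude $V_R=\pm0.05\,\varepsilon_\sigma$ gives a first-order change of $\pm16\%$. For the same parameters $(k\ell)^{-2}\simeq3\times10^{-5}$.

\subsection{Second-order correction for slow atoms}

We now evaluate the bracket of Eq.~(\ref{main}) for $k\ll1$, where it grows as $\eta^2/k^2$.

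The non-Gaussian terms do not contribute at this order. Each ring in $U^{(4)}$ contains four factors $\tilde C$. As in Eq.~(\ref{U3}), they produce a factor $1/|{\bf p}-{\bf p}'|$ and leave integrals over unit spheres. There are now two such integrals, each with one $G_0$ and each at most logarithmic in $k$. Hence $w_4/w$, like $(w_3/w)^2$, is $O(\eta^2\ln^2k)$.

From Eq.~(\ref{S}),
\begin{equation}\label{Ssp}
S=-\frac{\eta^2}{2}\Big[1+\ln\frac1k+O(k^2)\Big],\qquad S'\simeq\frac{\eta^2}{4k^2}.
\end{equation}
In $A$ and $w_\times$ the radial integrands decay at least as the inverse square of the momentum. We may therefore set $R=g/q$ for all $q$, with a relative error $O(k)$. The multipole expansion gives $r_0=g/p_>$ and $r_1=gp_</3p_>^2$, where $p_<=\min(p,k)$ and $p_>=\max(p,k)$.

For $0<x<1$, the argument of ${\cal P}$ in $A$ is then $g/k$ times
$$\tfrac56x^2-\tfrac32\quad\text{at } p=kx,\qquad\qquad \tfrac23x-\tfrac32x^2+\tfrac16x^4\quad\text{at } p=k/x .$$
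The kinks of $r_0$ and $r_1$ at $p=k$ cancel in this combination, so $A$ stays finite as $\mu\to0$. We subtract the on-shell value $-2/3$, using ${\cal P}[1]=0$, and combine the two ranges of $p$:
\begin{equation}\label{Asp}
A=\frac{g}{2\pi^2k^2}\int_0^1dx\,\frac{x^4-\frac73x^2+\frac23x+\frac23}{(1-x^2)^2}
=\frac{\eta^2}{2k^2}\int_0^1dx\left[1-\frac1{3(1+x)^2}\right]=\frac{5\eta^2}{12k^2}.
\end{equation}

The same substitution gives $-g^2/(2\pi^2k^3)$ for the first term of Eq.~(\ref{wx}). The second term equals $Kg^2/(\pi^2k^3)$, as shown in the Appendix, where $K=0.91596\ldots$ is Catalan's constant. Thus
\begin{equation}\label{wxsp}
\frac{w_\times}{w}=\frac{3(2K-1)}{4}\,\frac{\eta^2}{k^2}.
\end{equation}
Collecting Eqs.~(\ref{Ssp})--(\ref{wxsp}) and using Eq.~(\ref{kl}), we obtain
\begin{equation}\label{slow}
\frac{D}{D_B}=1+\frac{V_R}{\varepsilon_\sigma}\,f(k\sigma)+\frac{17-18K}{2\pi\,k\ell}\,\big[1+O(k\sigma)\big]+O(V_R^3),
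\end{equation}
where the last remainder is taken at fixed $k$. For a Gaussian potential with the same correlation function, the same formula holds without the term in $f$.

The coefficient $(17-18K)/2\pi\simeq0.082$ is the difference of two much larger numbers. The ladder approximation of Sec.~\ref{LA} gives $4/\pi\simeq1.273$, and the crossed diagrams give $-9(2K-1)/2\pi\simeq-1.192$. Keeping either class alone is therefore wrong by more than an order of magnitude. Because of this cancellation, the $O(k\sigma)$ remainder may matter at moderate $k\sigma$, where Eq.~(\ref{main}) should be used.

The sign is opposite to that of the white-noise coefficient $-2\pi/3$. This is due to the density of states, which is reduced by the factor $1-3/(2\pi k\ell)$. For the conductivity $\rho D$ at fixed $k$, the coefficient of $1/k\ell$ is $-(9K-7)/\pi\simeq-0.396$.

\section{Conclusion}\label{Conc}

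We have solved the Bethe-Salpeter equation with all the terms that contribute to $D/D_B$ up to second order in the disorder amplitude. This extends the exact $1/k\ell$ correction from point scatterers to correlated and non-Gaussian isotropic potentials. For a 3D speckle the leading correction is odd in the detuning and is present only for $k\sigma<1$. It could be isolated by comparing energy-resolved expansions in blue- and red-detuned light. For slow atoms we have also found the exact coefficient of $1/k\ell$.

The expansion requires weak disorder and does not locate the mobility edge. Equation (\ref{sos}) shows that the SCBA with a ladder vertex cannot locate it either, at any disorder strength.

\section{Appendix}

We first derive Eqs.~(\ref{wx}) and (\ref{B}). The momenta in Eq.~(\ref{Ux}) form a parallelogram with corners ${\bf p}_1$, ${\bf p}_2={\bf p}_1+{\bf q}'$, ${\bf p}_3={\bf p}_1+{\bf q}+{\bf q}'$ and ${\bf p}_4={\bf p}_1+{\bf q}$. Write $G_0(p_i)=P_i-i\pi\delta_i$. On shell, $1-\cos\theta=|{\bf p}-{\bf p}'|^2/2k^2$, so that
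\begin{equation}
2k^2\rho_0^2\,w_\times=\sum_{{\bf p}_1,{\bf q},{\bf q}'}R(q)R(q')\Big[2q'^2\,\delta_1\delta_2(P_3P_4-\pi^2\delta_3\delta_4)+|{\bf q}+{\bf q}'|^2\,\delta_1\delta_3(P_2P_4+\pi^2\delta_2\delta_4)\Big].
\end{equation}
In the second term, $2{\bf q}\cdot{\bf q}'=(k^2-p_2^2)+(k^2-p_4^2)$. This part reduces to $\delta_1\delta_3(P_2+P_4)$ and gives the first term of Eq.~(\ref{wx}).

In the rest, symmetry allows us to replace $q^2+q'^2$ by $2q'^2$. The products of four delta functions then cancel, leaving $2q'^2\delta_1P_4(\delta_2P_3+\delta_3P_2)$. After symmetrization under the exchange $1\leftrightarrow4$, $2\leftrightarrow3$, the sum becomes
\begin{equation}\label{chi}
\sum_{\bf q}R(q)\sum_{{\bf p}_1,{\bf p}_2}W(|{\bf p}_1-{\bf p}_2|)\,\chi({\bf p}_1)\chi({\bf p}_2),\qquad
\chi({\bf p})=-\frac1\pi{\rm Im}\big[G_0({\bf p})G_0({\bf p}+{\bf q})\big].
\end{equation}

Put ${\bf p}_z=(z-q/2)\hat{\bf q}$ and $a^2=c+z^2$. A Feynman parameter gives
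$$G_0({\bf p})G_0({\bf p}+{\bf q})=\frac1q\int_{-q/2}^{q/2}\frac{dz}{(a^2-|{\bf p}-{\bf p}_z|^2+i0)^{2}},\qquad
\sum_{\bf p}\chi\,h=-\frac1{8\pi^2q}\int\frac{dz}{a}\,\partial_a\big(a\,\bar h\big).$$
Here $\bar h$ is the mean of a test function $h$ over the sphere of center ${\bf p}_z$ and radius $a$. The last integral runs over $|z|<q/2$ with $a^2>0$.

If $h$ is the radial function $W$ about a point at distance $d$ from the center, then $\partial_a(a\bar h)=\sum_\pm(d\pm a)W(d\pm a)/2d$. Applying this twice, the inner sum of Eq.~(\ref{chi}) becomes $B(q)/(64\pi^4q^2)$, where
\begin{equation}
B(q)=\int\frac{dz\,dz'}{aa'}\sum_{\pm,\pm}\frac{(x-y)\,W(x-y)}{4(z-z')},\qquad x=z\pm a,\quad y=z'\pm a' .
\end{equation}
For either sign of $c$, the two branches $x=z\pm a$ together cover the set $|x|\in I$ once. Moreover $z=(x-c/x)/2$, so that $|dz|/a=|dx/x|$ and $z-z'=(x-y)(xy+c)/2xy$. Summing over the signs of $x$ and $y$ gives Eq.~(\ref{B}), and hence the second term of Eq.~(\ref{wx}).

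Next we take $R=g/q$, for which $W(x)=g|x|$. We measure momenta in units of $k$ and put $t=q/2k$, $x_\pm=|1\pm t|$, $c=1-t^2$ and $L=\ln(x_+/x_-)$. The symmetry $x\leftrightarrow y$ makes one integration immediate:
\begin{equation}
\frac{B}{gk}=2\int_{x_-}^{x_+}dx\,\ln\left|\frac{xx_+-c}{xx_--c}\right|
+2\int_{x_-}^{x_+}dx\,\ln\left|\frac{(x^2+c)^2}{(xx_++c)(xx_-+c)}\right| .
\end{equation}
Both integrals are elementary, since $|c|=x_+x_-$ and $|x_\pm^2+c|=2x_\pm$. For $t<1$ the two terms are $4tL$ and $8\sqrt{1-t^2}\arcsin t-8t-4t\ln(1-t^2)$. For $t>1$ they are $4t\ln[t^2/(t^2-1)]$ and $4tL-8$. Hence
\begin{equation}
\frac{B}{8gk}=\begin{cases}\sqrt{1-t^2}\,\arcsin t-t-t\ln(1-t),&t<1,\\[2pt] t\ln\dfrac{t}{t-1}-1,&t>1.\end{cases}
\end{equation}
We integrate this with the measure $dt/t$. For $t<1$ the last two terms cancel, and the first gives $\int_0^{\pi/2}\phi\,(1/\sin\phi-\sin\phi)\,d\phi=2K-1$. For $t>1$ a primitive is $(t-1)\ln[t/(t-1)]$, which gives $1$. Thus $\int_0^\infty dq\,R\,B=16Kg^2k$, as used in Eq.~(\ref{wxsp}).

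Finally we evaluate the integral (\ref{w3}) for $k<1$. Put $k=\tanh t_0$ and $n=\sqrt{1-k^2}\,e^t$, so that $|t|<t_0$ and $x=\cosh t/\cosh t_0$. Then
$$\frac{1+x}{1-x}=\coth\frac{t_0+t}{2}\,\coth\frac{t_0-t}{2},\qquad 1-x^2=\frac{1-k^2}{2}\,(\cosh2t_0-\cosh2t).$$
The two hyperbolic cotangents contribute equally. With $y=t_0+t$,
\begin{equation}
{\cal I}=(1-k^2)\int_0^{2t_0}dy\,\big[\cosh2t_0-\cosh(2y-2t_0)\big]\ln\coth\frac y2 .
\end{equation}
In the first term we take $\tanh(y/2)$ as the variable. We integrate the second by parts, using the primitive $\sinh y\,\cosh(y-2t_0)$, and obtain $[1+\ln(1/k)]\sinh2t_0$. Since $(1-k^2)\cosh2t_0=1+k^2$ and $(1-k^2)\sinh2t_0=2k$,
\begin{equation}
{\cal I}=2(1+k^2)\int_0^k\frac{\ln(1/t)}{1-t^2}\,dt-2k\Big(1+\ln\frac1k\Big).
\end{equation}
Equation (\ref{f}) follows from $f=-w_3/(\eta w)=3{\cal I}/4k^3$.

\end{document}
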